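# Stability of minimal diagrams under tangle replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the crossing number of an alternating or adequate link survives, up to an explicit error, the replacement of crossings by arbitrary tangles. The replaced crossings must be far apart and satisfy a simple visual condition. The error does not depend on the inserted tangles. In particular, every link that contains a regular alternating tangle with $n$ crossings has crossing number at least $n-\sqrt n-1$, whatever the rest of the link is. The proof locates the extreme homological degrees of Khovanov homology.

## 1. Introduction

This paper is about lower bounds for the crossing number $c(L)$ of a link $L$. We write $|D|$ for the number of crossings of a diagram $D$. All diagrams lie on the sphere, and every tangle has four ends and may have closed components.

Several classes of diagrams are known to be minimal. They include reduced alternating diagrams [Kau87, Mur87, Thi87], adequate diagrams [Thi88], reduced Montesinos diagrams [LT88], and the locally twisted homogeneous diagrams of Alekseev [Ale20]. Each class is defined by a condition on the entire diagram. We ask what can be said when one part of a diagram is good and *nothing* is known about the rest.

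Suppose the two parts meet in two points. Then the link is a connected sum, and it is known that an adequate summand keeps all its crossings. This property is called $1$-regularity (see [Mal18] and [Ale20, Section 1]). With four points a new difficulty appears, since the rest of the diagram can undo the good part. For example, alternating rational tangles of any size lie in diagrams of the unknot. We give a visual condition that rules this out.

An adequate diagram has two state graphs $G_A$ and $G_B$, whose edges are its crossings. For a connected reduced alternating diagram they are the two checkerboard graphs. Let $g_A(e)$ and $g_B(e)$ be the lengths of the shortest cycles through a crossing $e$ in these graphs, and put $g(e)=\min\{g_A(e),g_B(e)\}$. We call $e$ *regular* if, in each graph, it lies on two shortest cycles with different vertex sets. Crossings are *separated* if they are far apart compared with these cycles. Section 2 gives the details.

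**Theorem 1.1.** *Let $e_1,\dots,e_k$ be separated regular crossings of an adequate diagram $D$. Replace them by arbitrary tangles, and let $L$ be the resulting link. Then*
$$c(L)\ \ge\ |D|-\sum_{i=1}^k\bigl(g(e_i)+1\bigr).$$

We deduce Theorem 1.1 from an estimate for Khovanov homology. Let $h_-(E)$ be the lowest homological degree in which the unnormalized Khovanov homology of a diagram $E$ over $\mathbb F_2$ is nonzero. A tangle $U$ inserted at a crossing has two closures, denoted $U^A$ and $U^B$.

**Theorem 1.2.** *Let $e_1,\dots,e_k$ be $A$-separated $A$-regular crossings of an $A$-adequate diagram. Let $E$ be the diagram obtained by replacing them with arbitrary tangles $U_1,\dots,U_k$. Put*
$$a_i=h_-(U_i^A),\qquad b_i=h_-(U_i^B),\qquad d_i=g_A(e_i)-1 .$$
*Then*
$$\sum_{i=1}^k\min\{a_i,\ b_i+d_i\}\ \le\ h_-(E)\ \le\ \sum_{i=1}^k\min\{a_i+1,\ b_i+d_i\}.$$

The right-hand inequality is the substantial one. It says that the inserted tangles cannot cancel the homology near its lower end.

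A *regular tangle* $T$ is the complement of a small disk around a regular crossing $e$ of an adequate diagram. We put $g(T)=g(e)$.

**Corollary 1.3.** *If a diagram of a link $L$ contains regular tangles $T_1,\dots,T_m$ in disjoint disks, then*
$$c(L)\ \ge\ \sum_{i=1}^m\bigl(|T_i|-g(T_i)\bigr).$$

No assumption is made on the diagram outside the disks. For alternating tangles the error is always of lower order.

**Corollary 1.4.** *Let $T$ be a regular tangle with $n$ crossings, cut from a connected alternating diagram. Every link that has a diagram containing $T$ has crossing number at least $n-\sqrt n-1$.*

The leading term is the best possible, since $T$ can be closed without adding crossings.

As an example, let $W(p,q)$ be the closure of the $p$-strand braid diagram $(\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots)^q$, where $q\ge4$. Its checkerboard graphs are cylindrical square grids, some of whose ends are coned off. A crossing $\sigma_i^{\pm1}$ with $3\le i\le p-3$ lies on two squares and on no shorter cycle in each graph. Hence it is regular, with $g_A=g_B=4$.

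**Corollary 1.5.** *Choose $k$ such crossings of $W(p,q)$, at pairwise distance at least $8$ in both checkerboard graphs, and replace them by arbitrary tangles. The resulting link has crossing number at least $(p-1)q-5k$.*

### 1.1. Related results

For $k=0$, Theorem 1.1 is the minimality of adequate diagrams. Our argument then reduces to Khovanov's observation that their homology is nonzero in both extreme homological degrees [Kh00, Section 7], [Kh03]. Lickorish and Thistlethwaite [LT88] treated sums of alternating tangles. There both sides of the Conway circle are under control.

The closest earlier work is that of Dasbach and Lowrance [DL18, DL20] on almost alternating diagrams, where one crossing is replaced by its mirror image. They showed that an extreme coefficient of the Jones polynomial equals $\pm(1-N)$, where $N$ counts certain paths of length two in a checkerboard graph. They also studied the corresponding Khovanov groups. Regularity is the analog of the condition $N\ge2$ for paths of any length. The role of short cycles in near-extreme Khovanov homology also appears in [SS20].

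Krebes [Kre99] initiated the study of *persistent* tangles, which force a knot to be nontrivial; see also [KL19]. Corollary 1.4 is a quantitative and asymptotically sharp form of persistence. For connected sums of arbitrary knots, Lackenby [Lac09] proved a lower bound up to a constant factor.

The Jones polynomial of a tangle sum is subject to heavy cancellation, which is exploited in [EKT03]. For this reason we work with homology. Kotelskiy, Watson, and Zibrowius [KWZ19, KWZ22] describe the Khovanov invariants of four-ended tangles by immersed curves. Their theory suggests another approach to our results, by reduction to rational tangles. We do not use it.

### 1.2. Discussion

Equality can hold in Theorem 1.1. Both state graphs of the Borromean diagram $(\sigma_1\sigma_2^{-1})^3$ are $K_4$. Every crossing is therefore regular with $g=3$, and the bound for $k=1$ is $2$. Changing one crossing gives a braid conjugate to $\sigma_2^{-2}$, whose closure has crossing number $2$.

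The second shortest cycle cannot be omitted. In the alternating pretzel diagram $P(2,3,1)$, the crossing in the last column has $g_A=g_B=3$. In each graph, all shortest cycles through it have the same vertex set. The formula would again give $2$, but changing this crossing produces the unknot.

The results have limits. Because of the error term, they determine crossing numbers only approximately. We do not know whether $g(e_i)$ can be replaced by an absolute constant. We also do not prove an analog of Theorem 1.1 for inserted tangles with more than four ends, or for homogeneous diagrams that are not adequate.

Section 2 contains the definitions. Section 3 recalls Khovanov homology and derives Theorem 1.1 and the corollaries from Theorem 1.2. Section 4 studies a tangle closed by a chain of crossings. Section 5 proves Theorem 1.2.

## 2. Regular crossings

We fix the combinatorial notions used in the two theorems.

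### 2.1. State graphs

Each crossing has an $A$-smoothing and a $B$-smoothing. Apply the $A$-smoothing at every crossing of $D$. The resulting circles are the vertices of the multigraph $G_A$. Each crossing gives an edge joining the circles that pass through it. The diagram is *$A$-adequate* if $G_A$ has no loops. The graph $G_B$ and $B$-adequacy are defined in the same way, and $D$ is *adequate* if it has both properties.

**Definition 2.1.** A crossing $e$ is *$A$-regular* if, among the cycles of $G_A$ through $e$, there are two of the minimal length $g_A(e)$ whose vertex sets differ.

In this case $g_A(e)\ge3$, so no edge is parallel to $e$.

**Definition 2.2.** A family of $A$-regular crossings is *$A$-separated* if, for any two distinct members $e$ and $e'$, the distance in $G_A$ from each end of $e$ to each end of $e'$ is at least $g_A(e)+g_A(e')$.

The $B$-versions are analogous. *Regular* and *separated* mean that both versions hold. A single regular crossing is always a separated family.

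### 2.2. Closures

Let a tangle $U$ replace a crossing $e$. The two smoothings of $e$ pair the four ends of $U$ in the two possible planar ways. Let $U^A$ be the link diagram obtained by joining the ends outside $U$, without crossings, according to the pairing of the $A$-smoothing. Define $U^B$ likewise.

If $D$ is $A$-adequate, two different vertices of $G_A$ pass through $e$. Their arcs outside $U$ close it up to $U^A$.

## 3. Khovanov homology

Here we collect the facts that we need and reduce the other results to Theorem 1.2.

### 3.1. The homological span

Let $V=\mathbb F_2[x]/(x^2)$, with $\deg 1=1$ and $\deg x=-1$. The Khovanov complex $C(E)$ of a diagram $E$ is a direct sum over all smoothings of $E$, with one tensor factor $V$ for each circle [Kh00]. The homological degree $h$ is the number of $B$-smoothings. The quantum degree $j$ is $h$ plus the sum of the degrees of the labels. The differential $\partial$ has bidegree $(1,0)$.

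The homology $H(E)$ is nonzero, and up to a shift of degrees it is a link invariant. Let $h_-(E)$ and $h_+(E)$ be its lowest and highest homological degrees, and put $\operatorname{sp}(E)=h_+(E)-h_-(E)$. The span is a link invariant, and $\operatorname{sp}(E)\le|E|$. So for the link $L$ of $E$,
$$c(L)\ge \operatorname{sp}(E).\tag{3.1}$$

We use three standard facts.

1. The complex of a disjoint union of diagrams is the tensor product of their complexes.
2. For the mirror image $\overline E$, one has $h_-(\overline E)=|E|-h_+(E)$.
3. A point on $E$ gives a chain map $X$ of bidegree $(0,-2)$, which multiplies the label of the circle through that point by $x$. Merging a crossingless circle into $E$ at that point, and splitting one off, are the maps
$$w\otimes1\mapsto w,\quad w\otimes x\mapsto Xw,\qquad\text{and}\qquad w\mapsto w\otimes x+Xw\otimes1.\tag{3.2}$$

### 3.2. Reduction of Theorem 1.1 to Theorem 1.2

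The following statement also keeps the contribution of the inserted tangles.

**Proposition 3.1.** *In the setting of Theorem 1.1, let $U_i$ be the inserted tangles and $E$ the resulting diagram. Then*
$$\operatorname{sp}(E)\ \ge\ |D|-k+\sum_{i=1}^k\max\bigl\{\operatorname{sp}(U_i^A)-g_B(e_i),\ \operatorname{sp}(U_i^B)-g_A(e_i)\bigr\}.$$

*Proof.* Taking mirror images interchanges $A$ and $B$. Apply Theorem 1.2 to $\overline E$, and use fact 2 together with $|E|=|D|-k+\sum|U_i|$. This gives
$$h_+(E)\ \ge\ |D|-k+\sum_i\max\bigl\{h_+(U_i^A)-g_B(e_i)+1,\ h_+(U_i^B)-1\bigr\}.$$
Theorem 1.2 applied to $E$ gives
$$h_-(E)\ \le\ \sum_i\min\bigl\{h_-(U_i^A)+1,\ h_-(U_i^B)+g_A(e_i)-1\bigr\}.$$
For each $i$, choose either both first entries or both second entries, and subtract. $\square$

Spans are nonnegative, so Proposition 3.1 and (3.1) imply Theorem 1.1. Corollary 1.5 is a special case.

*Proof of Corollary 1.3.* Let $E$ be the given diagram, and let $U$ be the tangle outside $T_1$. Proposition 3.1 with $k=1$ gives
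$$\operatorname{sp}(E)\ge |T_1|-g(T_1)+\operatorname{sp}(E'),$$
where $E'$ is one of the closures of $U$. This closure still contains $T_2,\dots,T_m$. Apply induction on $m$, and then (3.1). $\square$

*Proof of Corollary 1.4.* The graphs $G_A$ and $G_B$ are planar duals. Let $e$ be the removed crossing, with ends $p,q$ in $G_A$. The distance from $p$ to $q$ in $G_A-e$ is $g_A(e)-1$.

For $0\le t\le g_A(e)-2$, consider the edges of $G_A-e$ that join a vertex at distance $t$ from $p$ to a vertex at distance $t+1$. Together with $e$ they form an edge cut of $G_A$, which contains a cycle of $G_B$ through $e$. So there are at least $g_B(e)-1$ of them.

These sets are disjoint for different $t$. Hence $n\ge(g_A(e)-1)(g_B(e)-1)$, and $g(T)\le\sqrt n+1$. Now apply Corollary 1.3. $\square$

### 3.3. A local lower bound

For a tangle $U$, put $\mu(U)=\min\{h_-(U^A),h_-(U^B)\}$.

**Lemma 3.2.** *Suppose all crossings of a diagram $E$ belong to tangles $U_1,\dots,U_m$ lying in disjoint disks. Then $h_-(E)\ge\sum_i\mu(U_i)$.*

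*Proof.* We use the following facts from [Kh02], with coefficients in $\mathbb F_2$.

- A tangle $U$ has a bounded complex $\mathcal F(U)$ of finitely generated projective modules over the arc algebra $H^2$. As a complex of vector spaces, it is $C(U^A)\oplus C(U^B)$.
- The indecomposable projective modules are those of the two crossingless tangles without closed components.
- If $W$ is a complementary tangle, then $C(W\cup U)\cong\mathcal F(W)\otimes_{H^2}\mathcal F(U)$.
- The algebra $H^2$ is symmetric, so its projective modules are injective.

The complex $\mathcal F(U_1)$ is exact in degrees below $\mu(U_1)$. If its lowest term lies in such a degree, the first differential is injective. It therefore splits, and we can remove a contractible summand. Repeating this, we see that $\mathcal F(U_1)$ is homotopy equivalent to a complex of projective modules in degrees at least $\mu(U_1)$.

Tensor this complex with that of the complementary tangle, and filter by the degree in the former. Each quotient is a sum of complexes $C(E')$ shifted by at least $\mu(U_1)$, where $E'$ is $E$ with $U_1$ replaced by a crossingless tangle. Induction on $m$ completes the proof. $\square$

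## 4. A tangle closed by a chain of crossings

In this section we isolate the cancellation that has to be avoided.

Let $e$ be a crossing of an $A$-adequate diagram, with ends $p,q$ in $G_A$. Let $\gamma$ be a path of length $d\ge2$ in $G_A-e$, with distinct vertices $p=v_0,v_1,\dots,v_d=q$. Number its edges $1,\dots,d$ in order.

Replace $e$ by a tangle $U$. Apply the $A$-smoothing at all other crossings of the original diagram except those of $\gamma$, and discard the circles that are not vertices of $\gamma$. Let $K$ be the Khovanov complex of the resulting diagram.

Write $K=\bigoplus_R K_R$, where $R\subseteq\{1,\dots,d\}$ is the set of $B$-smoothed edges of $\gamma$. Each such smoothing merges two different circles. Up to the degree shift by $|R|$,
$$K_R=C(U^A)\otimes V^{\otimes(d-1-|R|)}\quad\text{for }|R|<d,\qquad K_{\rm top}:=K_{\{1,\dots,d\}}=C(U^B).$$

Each map between these summands is of one of two kinds. It either merges a crossingless circle with its neighbor along the path, or it is the saddle $C(U^A)\to C(U^B)$ between the two closing arcs. Over $\mathbb F_2$ there are no signs. So **the complex $K$ depends only on $U$ and $d$, and not on $\gamma$.**

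Define a chain map $\varepsilon\colon K\to C(U^A)$ as follows. It vanishes on $K_R$ for $R\ne\varnothing$. On $K_\varnothing$ it takes the coefficient of $x^{\otimes(d-1)}$. Put $K'=\ker\varepsilon$. Then $K_{\rm top}$ is a subcomplex of $K'$.

**Lemma 4.1.** *Put $a=h_-(U^A)$ and $b=h_-(U^B)$, and suppose $b+d\le a+1$. Then every nonzero class in $H^b(U^B)$, viewed in $K_{\rm top}$, is nonzero in $H^{b+d}(K')$.*

*Proof.* By the long exact sequence, it is enough to show that $Q=K'/K_{\rm top}$ has no homology in degrees $h\le a$.

Filter $Q$ by $|R|$. On the first page of the spectral sequence, the terms with $R\ne\varnothing$ lie in degrees at least $a+1$. The term with $R=\varnothing$ consists of the elements
$$w\in H(U^A)\otimes V^{\otimes(d-1)}$$
whose coefficient of $x^{\otimes(d-1)}$ is zero. We show that the first differential is injective on this term.

Suppose it kills $w$. Then $w$ is killed by each of the maps $m_l$, $1\le l\le d-1$, where $m_l$ merges $v_l$ with $v_{l-1}$. Write $w=w'\otimes1+w''\otimes x$, singling out the factor of $v_{d-1}$. By (3.2), the equation $m_{d-1}w=0$ says that $w'=Xw''$, where $X$ acts on $v_{d-2}$.

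The element $w''$ has one factor fewer. It is killed by $m_1,\dots,m_{d-2}$, and its coefficient of $x^{\otimes(d-2)}$ is zero. By induction on the number of factors, $w''=0$; with no factors, this is just the condition on the coefficient. Hence $w'=0$ and $w=0$. $\square$

The same statement can fail for $K$ in place of $K'$ when $b+d=a+1$. The second shortest cycle will let us pass from $K$ to $K'$.

## 5. Proof of Theorem 1.2

Put $G=G_A$. Call the edges $e_1,\dots,e_k$ *marked*, and let $p_i,q_i$ be the ends of $e_i$. The distance from $p_i$ to $q_i$ in $G-e_i$ is $d_i\ge2$.

Let $N_i$ be the set of vertices at distance at most $d_i$ from $\{p_i,q_i\}$ in $G$. By separation, the sets $N_i$ are disjoint and no edge joins two of them. Every shortest path from $p_i$ to $q_i$ in $G-e_i$ lies in $N_i$ and has no marked edges.

A *state* is a set $S$ of unmarked edges. Let $E_S$ be obtained from $E$ by $B$-smoothing the crossings in $S$ and $A$-smoothing the other unmarked crossings. The tangles $U_i$ are left intact. Then
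$$C(E)=\bigoplus_S C_S,$$
where $C_S$ is $C(E_S)$ with both degrees shifted by $|S|$. The differential preserves each $C_S$, apart from terms that add one edge to $S$.

The proof has three steps. First we bound the homology of each $C_S$, which gives the left-hand inequality. Next we construct a cycle of low homological degree. Finally we show that this cycle is not a boundary.

### 5.1. First step

Call an index $i$ *active* for $S$ if a path in $S$ joins $p_i$ or $q_i$ to a different vertex that is an end of a marked edge. Put $\mu_i=\min\{a_i,b_i\}$.

**Lemma 5.1.** *If $i$ is active for $S$, then at least $d_i$ edges of $S$ have both ends in $N_i$. Moreover,*
$$h_-(E_S)\ \ge\ \sum_{i\ \mathrm{inactive}}a_i+\sum_{i\ \mathrm{active}}\mu_i .$$

*Proof.* A path that makes $i$ active has length at least $d_i$, and its first $d_i$ edges lie in $N_i$.

Let $i$ be inactive. Then $p_i$ and $q_i$ lie in different components of $S$, and neither component contains another end of a marked edge. So the arcs of $E_S$ leaving $U_i$ close it up to $U_i^A$ and meet no other $U_l$. Thus $E_S$ is the disjoint union of these closures and a diagram to which Lemma 3.2 applies. $\square$

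It follows that
$$|S|+h_-(E_S)\ \ge\ \sum_{i\ \mathrm{inactive}}a_i+\sum_{i\ \mathrm{active}}(\mu_i+d_i)\ \ge\ \sum_i\min\{a_i,\ b_i+d_i\}.$$
Filtering $C(E)$ by $|S|$ proves the left-hand inequality of Theorem 1.2.

### 5.2. Second step

Put
$$I=\{i:\ b_i+d_i\le a_i+1\},\qquad h_0=\sum_{i\in I}(b_i+d_i)+\sum_{i\notin I}a_i .$$
Then $h_0\le\sum_i\min\{a_i+1,\ b_i+d_i\}$. So it remains to prove that $H^{h_0}(E)\neq0$. Since $d_i\ge 2$, we have
$$\mu_i=b_i<a_i\quad(i\in I),\qquad\qquad a_i-\mu_i\le d_i-2\quad(i\notin I).\tag{5.1}$$

Let $Y_i=U_i^B$ for $i\in I$, and $Y_i=U_i^A$ for $i\notin I$. Choose a homogeneous cycle $u_i\in C(Y_i)$ that represents a nonzero class of homological degree $h_-(Y_i)$. Among such classes, take one of the lowest quantum degree. Then $Xu_i$ is a boundary for every position of the base point.

For each $i\in I$, regularity provides two shortest paths $\gamma_i^0,\gamma_i^1$ from $p_i$ to $q_i$ in $G-e_i$ with different vertex sets. A *base state* is a union, over $i\in I$, of paths with the same vertex sequences as the $\gamma_i^0$. Base states differ from one another only in the choice among parallel edges.

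For a base state $P$, the diagram $E_P$ is the disjoint union of $Y_1,\dots,Y_k$ and some number $\nu$ of crossingless circles. Put
$$z_P=u_1\otimes\dots\otimes u_k\otimes x^{\otimes\nu}\in C_P,\qquad z_0=\sum_P z_P .$$
All the $z_P$ have the same bidegree $(h_0,j_0)$.

**Lemma 5.2.** *Let $S$ contain a base state $P$, and let $r=|S|-|P|\ge1$. Then $C_S$ has no homology in bidegree $(h_0+1,j_0)$, except possibly in the following case: $r=1$, the extra edge is parallel to an edge of $P$, and $E_S$ is obtained from $E_P$ by splitting off a crossingless circle.*

*Proof.* Every $i\in I$ is active for $S$. Let $J$ be the set of active indices outside $I$. By Lemma 5.1 and (5.1), the homology of $C_S$ lies in degrees
$$h\ \ge\ h_0+r-\sum_{i\in J}(d_i-2).$$
The state $P$ has no edges in $N_i$ for $i\in J$, so $r\ge\sum_{i\in J}d_i$. Hence $h\ge h_0+2$ if $J\ne\varnothing$ or $r\ge2$. We may therefore assume that $S=P\cup\{f\}$.

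Suppose $f$ joins two different components of $P$, where isolated vertices count as components. It cannot join $p_i$ to $q_i$, and it cannot join $N_i$ to $N_l$ for $l\ne i$. So one of its ends is a crossingless circle of $E_P$. Thus $E_S$ consists of $Y_1,\dots,Y_k$ and $\nu-1$ crossingless circles. The lowest homological degree of the homology of $C_S$ is then $h_0+1$. By the choice of the $u_i$, the lowest quantum degree in that homological degree is $j_0+2$.

Otherwise, both ends of $f$ lie on one of the paths of $P$, say the one with index $i$. This path is shortest and $G$ has no loops, so $f$ is parallel to one of its edges. Smoothing $f$ is a saddle with both feet on the closing arcs of $U_i^B$.

If the feet lie on different arcs, the saddle turns $U_i^B$ into $U_i^A$. The homology of $C_S$ then lies in degrees at least $h_0+1+a_i-b_i\ge h_0+2$. If the feet lie on the same arc, the saddle splits off a crossingless circle, which is the exceptional case. $\square$

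Let $F^s$ be the sum of the $C_S$ such that $S$ contains a base state and at least $s$ further edges. Each $F^s$ is a subcomplex, and $\partial z_0\in F^1$.

**Lemma 5.3.** *There is a cycle $z\in z_0+F^1$ of bidegree $(h_0,j_0)$.*

*Proof.* We first show that $\partial z_0$ is a boundary in $F^1/F^2$. By Lemma 5.2, only its components in the exceptional states need attention.

An exceptional state $S$ contains exactly two base states, one for each of its two parallel edges. Both map to $C_S$ by splitting a crossingless circle off a closing arc of $U_i^B$. By (3.2), and because $Xu_i$ is a boundary, both images are homologous to
$$u_1\otimes\dots\otimes u_k\otimes x^{\otimes(\nu+1)} .$$
Their sum is therefore a boundary in $C_S$.

So we can add an element of $F^1$ to $z_0$ to make its differential lie in $F^2$. For $s\ge2$, Lemma 5.2 shows that $F^s/F^{s+1}$ has no homology in bidegree $(h_0+1,j_0)$. Thus a differential lying in $F^s$ can be pushed into $F^{s+1}$ by adding an element of $F^s$. After finitely many corrections we obtain a cycle. $\square$

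### 5.3. Third step

For $i\in I$, let $K_i$, $\varepsilon_i$, and $K_i'$ be the objects of Section 4 for the tangle $U_i$ and the length $d_i$. Put
$$M=\bigotimes_{i\in I}K_i\otimes\bigotimes_{i\notin I}C(U_i^A),\qquad M'=\bigotimes_{i\in I}K_i'\otimes\bigotimes_{i\notin I}C(U_i^A).$$

For $\eta\in\{0,1\}^I$, let $P_\eta=\bigcup_{i\in I}\gamma_i^{\eta_i}$. The summands $C_S$ with $S\not\subseteq P_\eta$ form a subcomplex of $C(E)$. Since $K_i$ does not depend on the path, the quotient is $M\otimes V^{\otimes\nu}$. Taking the coefficient of $x^{\otimes\nu}$ gives a chain map $\pi_\eta\colon C(E)\to M$. Define
$$\Phi=\sum_{\eta\in\{0,1\}^I}\pi_\eta .$$

**Lemma 5.4.** *The image of $\Phi$ lies in $M'$.*

*Proof.* Fix $i\in I$, and compose $\pi_\eta$ with $\varepsilon_i$ in the $i$th factor. The composite discards every state that is not contained in $\bigcup_{l\ne i}\gamma_l^{\eta_l}$. It then takes the coefficient of $x$ on every crossingless circle that is not on one of those paths.

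This description does not involve $\eta_i$. So the terms of the sum cancel in pairs, and $\varepsilon_i$ kills the image of $\Phi$. Over a field, the intersection of the kernels of the maps $\varepsilon_i$ on $M$ is $M'$. $\square$

We now compute $\Phi(z)$. Every state that occurs in $z$ contains a base state, and all base states have as many edges as $P_\eta$. So $\pi_\eta(z)=0$ unless $P_\eta$ is itself a base state. The paths $\gamma_i^0$ and $\gamma_i^1$ have different vertex sets, so this happens only for $\eta=0$. Hence
$$\Phi(z)=u_1\otimes\dots\otimes u_k,$$
where, for $i\in I$, the cycle $u_i$ lies in the subcomplex $K_{\rm top}$ of $K_i'$.

For $i\in I$, Lemma 4.1 shows that $u_i$ is nonzero in $H(K_i')$. For $i\notin I$, it is nonzero in $H(U_i^A)$ by its choice. By the Künneth formula, $\Phi(z)$ is not a boundary in $M'$.

Since $\Phi\colon C(E)\to M'$ is a chain map, $z$ is not a boundary in $C(E)$. Thus $H^{h_0}(E)\ne0$, and the right-hand inequality of Theorem 1.2 follows. $\blacksquare$
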